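\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Invariant currents of pseudo-automorphisms]{Invariant currents of pseudo-automorphisms in dimension $3$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Truong proved that a pseudo-automorphism $f$ of a compact K\"ahler threefold acts on several spaces of currents, continuously and compatibly with iteration, and that it has invariant positive closed $(1,1)$ and $(2,2)$ currents when $\lambda_1(f)^2>\lambda_2(f)$. We give a short proof of both results. The main point is that the pullback of a closed $(2,2)$ current is characterized by duality with smooth $2$-forms which are closed near the indeterminacy set. The construction does not use potentials of currents.
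\end{abstract}
\maketitle

\section{Introduction}

This note concerns the action of pseudo-automorphisms on currents. Throughout, $(X,\omega)$ is a compact K\"ahler manifold of dimension $3$, and a \emph{curve} is any analytic subset of $X$ of dimension $\leq 1$. A bimeromorphic selfmap $f$ of $X$ is a pseudo-automorphism if neither $f$ nor $f^{-1}$ contracts a hypersurface. Equivalently, $f:X\setminus A\to X\setminus B$ is biholomorphic for some curves $A$ and $B$.

We reprove the following two results of Truong \cite[Theorems 1 and 2]{T3}. The first gives a meaning to the invariance asserted in the second. Here $\D^p$ is the space of differences of positive closed $(p,p)$ currents. The space $DSH^1$ and the topologies are recalled in Section 2.

\begin{theorem}\label{ThmOperators}
Let $E$ be one of $\D^1$, $DSH^1$, $\D^2$. For every pseudo-automorphism $f$ of $X$, the usual pullback of the $C^2$ forms in $E$ extends uniquely to a continuous linear operator $f^*:E\to E$. This operator is compatible with the pullback on cohomology, and $(h\circ f)^*=f^*h^*$ for any pseudo-automorphisms $f,h$. The pushforward extends likewise, with $f_*=(f^{-1})^*$.

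In particular, for every $n\in\mathbb{Z}$ the operators $(f^n)^*$ and $(f^n)_*$ are well-defined on $E$ in the sense of \cite{T3}, and they equal $(f^*)^n$ and $(f_*)^n$.
\end{theorem}

\begin{theorem}\label{ThmInvariant}
Let $f$ be a pseudo-automorphism of $X$ whose dynamical degrees satisfy $\lambda_1(f)^2>\lambda_2(f)$. Then there are non-zero positive closed currents $T^+$ and $T^-$, of bidegrees $(1,1)$ and $(2,2)$, such that:

a) $f^*T^+=\lambda_1(f)T^+$, and $T^+$ charges no hypersurface;

b) $f_*T^-=\lambda_1(f)T^-$;

c) $\{T^+\}.\{T^-\}=1$.
\end{theorem}

The difficulty lies in bidegree $(2,2)$. There the pullback of a positive closed current may charge $A$, even with a negative coefficient \cite{T1}. So it is not determined by test forms which vanish near $A$. We use instead the smooth $2$-forms $\varphi$ which are \emph{closed} near $A$, and these do determine it. For such a form $d(f_*\varphi)$ is smooth, so by de Rham's theorem $f_*\varphi$ differs from a smooth form $\psi$ by an exact current. The pullback is then characterized by
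\[
\langle f^*T,\varphi\rangle=\langle T,\psi\rangle .
\]
Both sides pair a current with a smooth form, so this identity passes to weak limits and can be iterated.

Remarks:

1) In \cite{T3} the operators come from a general pullback theorem \cite[Theorem 6]{T1}, which goes through $DSH$ potentials and Bassanelli's support theorem \cite{Ba}. The iteration formula on $\D^2$ is then deduced from the one on $DSH^1$, by an induction involving self-adjoint regularizing kernels. The identity above replaces both steps. It treats $\D^2$ directly, so Theorem \ref{ThmInvariant} no longer depends on the pullback of $DSH$ currents. For the $DSH^1$ case we use a cutoff and a compactness argument. The general plan of bounding masses and then identifying cluster values against special test forms follows Dinh--Sibony \cite[Section 3]{DS2}.

2) Theorem \ref{ThmInvariant} needs the simplicity of the eigenvalue $\lambda_1(f)$, for which \cite{T3} quotes \cite{T2}. We include a proof. The idea of iterating a class backward is taken from \cite{T2}. The inequality behind it is proved there by induction along a tower of blowups, with a pull-push formula at each stage. We need only its numerical form, which comes from one orthogonal decomposition. For similar uses of the Hodge index theorem on bimeromorphic models, see Boucksom--Favre--Jonsson \cite{BFJ} and Dang--Favre \cite{DF}.

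3) As in Sibony \cite{Si} and in \cite{T3}, the invariant currents are limits of Ces\`aro means. For the assertion on hypersurfaces, a comparison of volumes replaces the estimates on Lelong numbers used in \cite{T3}.

Section 2 fixes notation and states the facts we quote. Apart from classical results and the basic properties of dynamical degrees, the only one is the regularization of currents on which the definition of pullback in \cite{T3} is built. Section 3 studies currents near a curve, and Section 4 studies the action of $f$ on test forms and on cohomology. The theorems are proved in Section 5.

\section{Preliminaries}

All forms, currents and cohomology classes are real.

\subsection{Spaces of currents}\label{SubSpaces}
For a positive $(p,p)$ current $T$, put $\|T\|_K=\int_KT\wedge\omega^{3-p}$ and $\|T\|=\|T\|_X$. The norm of $T\in\D^p$ is the infimum of $\|T_1\|+\|T_2\|$ over the decompositions $T=T_1-T_2$ with $T_i$ positive closed. The space $DSH^1$ consists of the currents $T=T_1-T_2$, where the $T_i$ are positive $(1,1)$ currents with $dd^cT_i\in\D^2$. Its norm is the infimum of $\sum_i(\|T_i\|+\|dd^cT_i\|_{\D^2})$, which is equivalent to the norm in \cite{T3}. Note that $\D^1\subset DSH^1$.

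Let $E$ be one of $\D^1$, $DSH^1$, $\D^2$. A sequence \emph{converges in $E$} if it converges weakly and is bounded in norm. Continuity always refers to this convergence. By weak compactness of positive currents, every bounded sequence has a subsequence converging in $E$. Also, $E$ is a Banach space for its norm, since an absolutely convergent series can be summed by summing the parts $T_1$ and $T_2$ separately.

By the $dd^c$-lemma, a $dd^c$-closed $(p,p)$ current $T$ has a class $\{T\}\in H^{p,p}(X)$, defined by pairing with smooth closed forms. It is the usual class when $T$ is closed. We will use three classical facts.

(F1) A continuous closed form is a uniform limit of smooth closed forms (apply the heat semigroup of $\omega$). Hence it pairs to zero with every exact current of order $0$. The same holds with $dd^c$ in place of $d$.

(F2) A closed $(p,p)$ current of order $0$, supported on an analytic set of codimension $\geq p$, is a linear combination of the integration currents on the components of codimension $p$. If $T$ is a positive closed $(1,1)$ current and $H$ is an irreducible hypersurface, then $\mathbf{1}_HT=c[H]$ with $c\geq0$. See \cite[Chapter III, \S 2]{De}.

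(F3) (Hodge index theorem.) For a K\"ahler class $w$ on a compact threefold, the form $(u,v)\mapsto u.v.w$ on $H^{1,1}$ has signature $(1,h^{1,1}-1)$.

\subsection{Pseudo-automorphisms and dynamical degrees}\label{SubMaps}
Let $f:X\setminus A\to X\setminus B$ be as in the introduction. Resolving its graph gives a compact K\"ahler manifold $Z$ and modifications $\pi,g:Z\to X$ with $f=g\circ\pi^{-1}$. For a continuous form $\alpha$, put
\[
f^*\alpha=\pi_*g^*\alpha,\qquad f_*\alpha=g_*\pi^*\alpha=(f^{-1})^*\alpha .
\]
These are forms with $L^1$ coefficients, equal to the ordinary pullback off $A$ and the ordinary pushforward off $B$. The two operators are adjoint and preserve positivity and closedness. They commute with $d$ and $dd^c$ on $C^2$ forms, and they induce adjoint maps on cohomology.

If $C$ is a curve, then $B\cup f(C\setminus A)=B\cup g(\pi^{-1}(C))$ is a curve. So either of $A,B$ can be enlarged by any curve, provided the other is enlarged accordingly. Given a second pseudo-automorphism $h$, we can therefore choose curves $A,B,C$ for which
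\begin{equation}\label{EqChain}
X\setminus A\xrightarrow{\ f\ }X\setminus B\xrightarrow{\ h\ }X\setminus C
\end{equation}
are biholomorphisms. In particular the pseudo-automorphisms form a group.

The dynamical degrees are $\lambda_p(f)=\lim_n\|(f^n)^*(\omega^p)\|^{1/n}$. These limits exist and are $\geq1$, see \cite{DS1}.

\subsection{Regularization}\label{SubReg}
The pullback in \cite{T3} is defined through \emph{good approximation schemes} $\K_n=\K_n^+-\K_n^-$, whose values are forms of class at least $C^2$. Their axioms imply that $\K_n(T)\to T$ in $E$ for every $T\in E$. One says that $f^*T$ is well-defined if $f^*(\K_n(T))$ has the same limit for all schemes of sufficiently high regularity. A second definition in \cite{T3} uses the numbers $\langle T,\K_n(f_*\varphi)\rangle$ for smooth $\varphi$. Schemes are required to be self-adjoint, so the two definitions agree on $E$.

We need only the following part of the construction of these schemes. It involves no map, and comes from the regularization of Dinh--Sibony \cite[Theorem 1.1 and Section 4]{DS1}. For the $DSH$ case in this form, see the construction of good approximation schemes in \cite{T1}.

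(R) Every $T\in E$ is the weak limit of forms $\alpha_n=\alpha_n^+-\alpha_n^-$, where the $\alpha_n^\pm$ are positive $C^2$ forms, bounded in $E$. If $dd^cT=0$, one can take $dd^c\alpha_n=0$.

\section{Currents near a curve}

Let $A$ be a curve. Part a) of the next lemma is a special case of results of Bassanelli \cite{Ba}, and part b) is a variant of Oka's inequality, cf. Forn\ae ss--Sibony \cite{FS}. We prove both directly.

\begin{lemma}\label{LemMass}
a) A current $R\in DSH^1$ has no mass on $A$.

b) There are a compact set $K\subset X\setminus A$ and a constant $c$ such that every positive $R\in DSH^1$ satisfies
\[
\|R\|\leq c\,\big(\|R\|_K+\|dd^cR\|_{\D^2}\big).
\]
\end{lemma}

\begin{proof}
a) We may assume $R\geq0$. The curve $A$ is covered by countably many sets of the form $\{z'=0\}$, where $z=(z',z_3)\in\mathbb{C}^2\times\mathbb{C}$ are local coordinates. It suffices to treat one of them.

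Take $u\in C_c^\infty(\mathbb{C}^2)$ equal to $|z'|^2$ near $0$, and put $u_\epsilon(z)=\epsilon^2u(z'/\epsilon)$. As $\epsilon\to0$, both $u_\epsilon$ and $du_\epsilon$ tend to $0$ uniformly, while $dd^cu_\epsilon$ stays bounded and tends pointwise to $\mathbf{1}_{\{z'=0\}}dd^c|z'|^2$. Let $\beta=dd^c|z|^2$, and let $\rho\geq0$ be a test function in the chart. Since $R$ and $dd^cR$ have order $0$, dominated convergence gives
\[
0=\lim_{\epsilon\to0}\langle dd^cR,\rho u_\epsilon\beta\rangle
=\lim_{\epsilon\to0}\langle R,dd^c(\rho u_\epsilon)\wedge\beta\rangle
=\int_{\{z'=0\}}\rho\,R\wedge dd^c|z'|^2\wedge\beta .
\]
As $dd^c|z'|^2\wedge\beta\geq\frac12\beta^2$, the claim follows.

b) Otherwise there are positive $R_n\in DSH^1$ of mass $1$ with $\|R_n\|_{K_n}+\|dd^cR_n\|_{\D^2}\to0$, where $K_n=\{x:\operatorname{dist}(x,A)\geq1/n\}$. A cluster value of $(R_n)$ is a positive $dd^c$-closed current of mass $1$ supported on $A$. This contradicts a).
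\end{proof}

Let $\F^1(A)$ be the space of smooth $4$-forms on $X$ which vanish near $A$. Let $\F^2(A)$ be the space of smooth $2$-forms on $X$ which are closed near $A$. These forms need not be of pure type. We use $\F^p(A)$ to test $(p,p)$ currents.

\begin{lemma}\label{LemSeparate}
A current in $DSH^1$ which vanishes on $\F^1(A)$ is zero. A current in $\D^2$ which vanishes on $\F^2(A)$ is zero.
\end{lemma}

\begin{proof}
In both cases the current $R$ is supported on $A$. The first claim then follows from Lemma \ref{LemMass} a).

In the second case, (F2) gives $R=\sum a_j[A_j]$, where the $A_j$ are the one-dimensional components of $A$. At a generic point of $A_j$, choose a coordinate polydisc in which $A=A_j=\{z'=0\}$. Put
\[
\varphi=\chi(z')\,\rho(z_3)\,i\,dz_3\wedge d\overline{z}_3,
\]
where $\chi,\rho$ are test functions with $\chi=1$ near $0$ and $\int\rho\,i\,dz_3\wedge d\overline{z}_3=1$. Then $d\varphi=\rho\,d\chi\wedge i\,dz_3\wedge d\overline{z}_3$ vanishes near $A$. Hence $a_j=\langle R,\varphi\rangle=0$.
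\end{proof}

\section{Action on test forms and on cohomology}

\subsection{Transport of test forms}
Let $f:X\setminus A\to X\setminus B$ be as above.

\begin{definition}
An \emph{$f$-transport} of $\varphi\in\F^p(A)$ is a form $\psi\in\F^p(B)$ such that $f_*\varphi-\psi$ is zero if $p=1$, and is an exact current on $X$ if $p=2$.
\end{definition}

\begin{lemma}\label{LemTransport}
a) Every $\varphi\in\F^p(A)$ has an $f$-transport.

b) In the situation \eqref{EqChain}, if $\psi$ is an $f$-transport of $\varphi$ and $\xi$ is an $h$-transport of $\psi$, then $\xi$ is an $(h\circ f)$-transport of $\varphi$.
\end{lemma}

\begin{proof}
The operator $f_*$ sends smooth forms with compact support in $X\setminus A$ to smooth forms with compact support in $X\setminus B$. This settles the case $p=1$. Let $p=2$. Recall that currents and smooth forms compute the same de Rham cohomology.

a) The exact current $d(f_*\varphi)=f_*(d\varphi)$ is a smooth form vanishing near $B$. So it equals $d\psi_0$ for a smooth form $\psi_0$. The closed current $f_*\varphi-\psi_0$ is cohomologous to a smooth closed form $\psi_1$. Take $\psi=\psi_0+\psi_1$.

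b) The current $\Theta=(h\circ f)_*\varphi-\xi$ is closed near $C$. On $X\setminus C$ it equals $h_*(f_*\varphi-\psi)+(h_*\psi-\xi)$, so it is exact there. Thus $\Theta$ is closed on $X$, and its class lies in the kernel of $H^2(X,\R)\to H^2(X\setminus C,\R)$. This map is injective, because $C$ has real dimension $\leq2$ and so, by duality, $H^2(X,X\setminus C;\R)\simeq H_4(C,\R)=0$. Hence $\Theta$ is exact.
\end{proof}

\subsection{An inequality in cohomology}
The following is a numerical version of the inequality in \cite[Section 2]{T2}.

\begin{lemma}\label{LemHodge}
Let $a$ be a smooth closed $(1,1)$ form, and let $v=f^*\{a\}$. Then
\[
v^2.\{\omega\}\geq\int_Xf^*(a\wedge a)\wedge\omega .
\]
\end{lemma}

\begin{proof}
Let $Z,\pi,g$ be as in Section \ref{SubMaps}. Put $w=\pi^*\{\omega\}$, and $Q(x,y)=x.y.w$ on $H^{1,1}(Z)$. Since $w$ is a limit of K\"ahler classes, $Q$ has at most one positive eigenvalue by (F3). Moreover $Q(w,w)=\int_X\omega^3>0$.

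The class $e=g^*\{a\}-\pi^*v$ satisfies $\pi_*e=0$. By the projection formula it is $Q$-orthogonal to $w$ and to $\pi^*v$. The first relation gives $Q(e,e)\leq0$, and the second gives
\[
\int_Xf^*(a\wedge a)\wedge\omega=Q(g^*\{a\},g^*\{a\})=Q(\pi^*v,\pi^*v)+Q(e,e)\leq v^2.\{\omega\}.\qedhere
\]
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{ThmOperators}}
Fix $A$ and $B$, and let $(p,p)$ be the bidegree of the currents in $E$. Given $T\in E$, we look for $R\in E$ such that
\begin{equation}\label{EqDual}
\langle R,\varphi\rangle=\langle T,\psi\rangle\quad\text{whenever $\psi$ is an $f$-transport of $\varphi\in\F^p(A)$.}
\end{equation}
By Lemmas \ref{LemSeparate} and \ref{LemTransport} a) there is at most one solution. The relation \eqref{EqDual} is linear in $(T,R)$ and is preserved under weak limits.

\smallskip
\emph{Step 1: forms.} Let $\alpha$ be a continuous closed $(p,p)$ form if $E=\D^p$, or a $C^2$ form of bidegree $(1,1)$ if $E=DSH^1$. We claim that the usual pullback $R=f^*\alpha$ solves \eqref{EqDual} for $T=\alpha$.

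Write $\alpha=(\alpha+c\,\omega^p)-c\,\omega^p$ with $c$ large. When $E=\D^p$, this shows that $\alpha$ and $f^*\alpha$ belong to $E$. It then shows the same for $E=DSH^1$, since $dd^c\alpha$ and $dd^cf^*\alpha=f^*dd^c\alpha$ belong to $\D^2$. Finally
\[
\langle f^*\alpha,\varphi\rangle=\langle\alpha,f_*\varphi\rangle=\langle\alpha,\psi\rangle,
\]
where for $p=2$ the last equality is (F1).

\smallskip
\emph{Step 2: reduction to an estimate.} Suppose that there is a constant $c$ with
\begin{equation}\label{EqBound}
\|f^*\alpha\|_E\leq c\,\|\alpha\|_E\quad\text{for all positive $C^2$ forms }\alpha\in E.
\end{equation}
Given $T\in E$, take $\alpha_n$ as in (R). The sequence $f^*\alpha_n$ is bounded in $E$, and by Step 1 any cluster value solves \eqref{EqDual}. Denote this solution by $f^*T$.

The linear map $f^*:E\to E$ has a closed graph, so it is bounded in norm by the closed graph theorem. If $T_n\to T$ in $E$, then $f^*T_n$ is bounded, and by \eqref{EqDual} its only cluster value is $f^*T$. So $f^*$ is continuous.

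\smallskip
\emph{Step 3: proof of \eqref{EqBound}.} First let $E=\D^p$. Fix a smooth closed form $\theta$ cohomologous to $f_*(\omega^{3-p})$. By (F1),
\[
\|f^*\alpha\|=\langle\alpha,f_*(\omega^{3-p})\rangle=\langle\alpha,\theta\rangle\leq c\,\|\alpha\|.
\]
Now let $E=DSH^1$. The form $dd^c\alpha$ is continuous and closed, so Steps 1 and 2 for $\D^2$ give
\[
\|dd^cf^*\alpha\|_{\D^2}=\|f^*dd^c\alpha\|_{\D^2}\leq c\,\|dd^c\alpha\|_{\D^2}.
\]
Also $\|f^*\alpha\|_K\leq c_K\|\alpha\|$ for each compact $K\subset X\setminus A$, because $f$ is biholomorphic near $K$. Lemma \ref{LemMass} b), applied to $f^*\alpha$, now yields \eqref{EqBound}.

\smallskip
\emph{Step 4: conclusion.} By (R), a continuous extension from $C^2$ forms is unique. In particular $f^*$ does not depend on the choice of $A$ and $B$. By continuity $f^*(\K_n(T))\to f^*T$ for every good approximation scheme, so $f^*T$ is well-defined in the sense of Section \ref{SubReg}.

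For the composition rule, choose curves as in \eqref{EqChain}. For any $\varphi\in\F^p(A)$, take $\psi$ and $\xi$ as in Lemma \ref{LemTransport} b). Then
\[
\langle f^*h^*T,\varphi\rangle=\langle h^*T,\psi\rangle=\langle T,\xi\rangle=\langle(h\circ f)^*T,\varphi\rangle .
\]
Lemma \ref{LemSeparate} gives $f^*h^*T=(h\circ f)^*T$.

For cohomology, suppose that $dd^cT=0$ and take $dd^c$-closed forms $\alpha_n$ in (R). Then $f^*T=\lim f^*\alpha_n$ is $dd^c$-closed. For every smooth closed $(3-p,3-p)$ form $\eta$, (F1) and the $dd^c$-lemma give $\langle f^*\alpha_n,\eta\rangle=\langle\alpha_n,f_*\eta\rangle=\{\alpha_n\}.f_*\{\eta\}$. In the limit we get $\{f^*T\}=f^*\{T\}$.

The statements on $f_*$ follow by applying all this to $f^{-1}$. \qed

\subsection{Proof of Theorem \ref{ThmInvariant}}
Write $\lambda=\lambda_1(f)$ and $\lambda_2=\lambda_2(f)$, so that $\lambda>\sqrt{\lambda_2}\geq1$. Let $L$ be the action of $f^*$ on $H^{1,1}(X)$. By Theorem \ref{ThmOperators}, $(f^n)^*$ acts as $L^n$.

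\smallskip
\emph{Step 1: growth of the degrees.} For $u\in H^{1,1}(X)$, let $|u|$ be the least $t$ such that the harmonic representative $a$ of $u$ satisfies $-t\omega\leq a\leq t\omega$. This is a norm. Put
\[
d_n=\|(f^n)^*\omega\|=\|(f^n)_*(\omega^2)\|=L^n\{\omega\}.\{\omega\}^2 .
\]
If $|u|\leq1$, then $L^nu$ is the class of $(f^n)^*(\omega+a)-(f^n)^*\omega$, a difference of positive closed currents of mass $\leq2d_n$. Hence $c^{-1}\|L^n\|\leq d_n\leq c\|L^n\|$ with $c$ independent of $n$. So $\lambda$ is the spectral radius of $L$.

Let $V\neq0$ be the real spectral subspace of $L$ for the eigenvalues of modulus $>\sqrt{\lambda_2}$, generalized eigenvectors included. There is $r>\sqrt{\lambda_2}$ such that $|L^{-n}v|=O(r^{-n})$ for each $v\in V$. Let $a_n$ be the harmonic representative of $L^{-n}v$. Diagonalizing at each point shows that $a_n\wedge a_n\geq-|L^{-n}v|^2\omega^2$. Lemma \ref{LemHodge}, applied to $f^n$ and $a_n$, gives
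\[
v^2.\{\omega\}\geq-|L^{-n}v|^2\,\|(f^n)^*(\omega^2)\| .
\]
The right side tends to $0$ because $r^2>\lambda_2$. Thus $v^2.\{\omega\}\geq0$ on $V$, and (F3) forces $\dim V=1$.

So $L$ has a simple eigenvalue $\mu=\pm\lambda$, and all its other eigenvalues have modulus $\leq\sqrt{\lambda_2}$. It follows that $\mu^{-n}L^n$ converges, and hence so does $\mu^{-n}d_n$. Since $d_n\geq c^{-1}\lambda^n$, we must have $\mu=\lambda$ and
\begin{equation}\label{EqGrowth}
m:=\lim_{n\to\infty}\lambda^{-n}d_n\in(0,\infty).
\end{equation}

\smallskip
\emph{Step 2: the currents.} Put
\[
T_N^+=\frac1N\sum_{n=0}^{N-1}\frac{(f^n)^*\omega}{\lambda^n},\qquad
T_N^-=\frac1N\sum_{n=0}^{N-1}\frac{(f^n)_*(\omega^2)}{\lambda^n}.
\]
Each term is the image of a smooth positive closed form under a single pseudo-automorphism. So $T_N^\pm$ are positive closed, and their masses tend to $m$ by \eqref{EqGrowth}. Along a subsequence they converge to positive closed currents $T^\pm$ of mass $m$. By Theorem \ref{ThmOperators} and \eqref{EqGrowth},
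\[
f_*T_N^--\lambda T_N^-=\frac{\lambda}{N}\Big(\frac{(f^N)_*(\omega^2)}{\lambda^N}-\omega^2\Big)\longrightarrow0 .
\]
Continuity gives $f_*T^-=\lambda T^-$. In the same way $f^*T^+=\lambda T^+$. For every $N$,
\[
\{T^+\}.\{T_N^-\}=\frac1N\sum_{n=0}^{N-1}\lambda^{-n}L^n\{T^+\}.\{\omega\}^2=\|T^+\|=m .
\]
Hence $\{T^+\}.\{T^-\}=m$. Replacing $T^-$ by $T^-/m$ gives b) and c).

\smallskip
\emph{Step 3: hypersurfaces.} Suppose that $T^+$ charges an irreducible hypersurface $H$. By (F2), $T^+\geq\delta[H]$ for some $\delta>0$. By \eqref{EqDual} and Lemma \ref{LemMass} a), the operator $(f^n)_*$ on $\D^1$ is the ordinary pushforward off a curve, extended by zero. It therefore preserves positivity and sends $[H]$ to $[H_n]$, where the hypersurface $H_n$ is the strict transform of $H$ by $f^n$. Since $(f^n)_*$ is inverse to $(f^n)^*$, we obtain
\[
\delta[H_n]\leq(f^n)_*T^+=\lambda^{-n}T^+ .
\]
So the volume of $H_n$ tends to $0$, and hence so does its class. But these classes are non-zero and lie in the image of $H^2(X,\mathbb{Z})$, which is discrete in $H^2(X,\R)$. This contradiction completes the proof of a). \qed

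\end{document}
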